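\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\dibar}{\bar\partial}
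\newcommand{\wt}{\widetilde}

\begin{document}
\title[Manifolds of holomorphic mappings and pseudoconvexity]
{Manifolds of holomorphic mappings\\ and pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a relatively compact Lipschitz domain in a Stein manifold.
We prove that the H\"older and Sobolev spaces of maps $\bar D\to Y$
holomorphic in $D$ are complex manifolds for every complex manifold $Y$
if and only if $D$ is pseudoconvex. The same holds for maps which are
merely continuous, or smooth, on $\bar D$. For domains with continuous
boundary, and for arbitrary domains if the maps are of class $\cC^2$,
the necessary and sufficient condition is that $\bar D$ be the maximal
ideal space of the corresponding algebra of functions.
In each case it suffices to test a single projective quadric $Y$.
\end{abstract}
\maketitle

\section{Introduction}
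Let $D$ be a relatively compact domain in a Stein manifold $S$, and let $Y$
be a complex manifold. When do the holomorphic maps $D\to Y$ of a given
boundary regularity form a complex manifold? Forstneri\v c \cite{F07} proved
that they do if $D$ is strongly pseudoconvex with $\cC^2$ boundary.
We find the exact condition on $D$.

A complex manifold structure on a space of maps $\bar D\to Y$ will always be
required to be {\em natural}: it induces the given topology, and its holomorphic
curves are precisely the continuous curves $s\mapsto f_s$ such that
$s\mapsto f_s(z)$ is holomorphic for each $z\in\bar D$.
There is at most one such structure, and those in \cite{F07} are natural.
We put $n=\dim S$, regard $S$ as a closed complex submanifold of some $\C^N$,
write $w\cdot v=\sum w_iv_i$, and denote by
\[
 Q_d=\{[w:v:t_1:t_2]\in\PP^{2d+1}\colon w,v\in\C^d,\ w\cdot v=t_1t_2\}
\]
the smooth projective quadric of dimension $2d$.
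The following three theorems are proved in \S2.

\begin{theorem}\label{main}
Let $D\Subset S$ be a pseudoconvex domain with Lipschitz boundary,
and let $Y$ be a complex manifold.
\begin{itemize}
\item[(i)] $\cA^{k,\alpha}(D,Y)$ is a complex Banach manifold for
$k\in\Z_+$ and $0\le\alpha<1$.
\item[(ii)] $\cA^\infty(D,Y)$ is a complex Fr\'echet manifold.
\item[(iii)] $L^{k,p}_\cO(D,Y)$ is a complex Banach manifold for $k\in\N$,
$1\le p<\infty$ and $kp>2n$, and a Hilbert manifold if $p=2$.
\end{itemize}
If $L$ is any of these classes, then $T_fL(D,Y)$ is the space of sections of
$f^*TY$ of class $L$. It is isomorphic to $L(D)^{\dim Y}$ whenever $f^*TY$ is
topologically trivial, in particular if $D$ is contractible or $n=1$.

Conversely, if a Lipschitz domain $D\Subset S$ is not pseudoconvex, then
none of the spaces $L(D,Q_N)$ is a complex manifold.
\end{theorem}

Here $\cA^{k,\alpha}$, $\cA^\infty$ and $L^{k,p}_\cO$ refer to maps which are
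holomorphic in $D$ and of H\"older class $\cC^{k,\alpha}$, class $\cC^\infty$,
or Sobolev class $L^{k,p}$ on $\bar D$. We write $\cA=\cA^{0,0}$ and
$L(D)=L(D,\C)$. For an irregular set $D$ the regularity on $\bar D$
is defined by restriction from $S$; see \S2.

Pseudoconvexity alone does not suffice on irregular domains
(Example \ref{ex:Sibony}). The general criterion is a property of the
algebra $L(D)$.

\begin{theorem}\label{criterion}
Let $D\Subset S$ be a nonempty open set and $L$ one of the above classes.
Assume that $D$ has continuous boundary, or else that $D$ is arbitrary and
$L$ is $\cA^\infty$ or $\cA^{k,\alpha}$ with $k\ge2$.
The following are equivalent.
\begin{itemize}
\item[(a)] $L(D,Y)$ is a complex manifold for every complex manifold $Y$.
\item[(b)] $L(D,Q_N)$ is a complex manifold.
\item[(c)] For every $q\in S\setminus\bar D$ there is $b\in L(D)^N$ with
$(z-q)\cdot b(z)=1$ on $\bar D$.
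\item[(d)] For every $d\in\N$ and every zero-free map $g\colon\bar D\to\C^d$
in $L(D)^d$ there is $b\in L(D)^d$ with $g\cdot b=1$. In other words,
$\bar D$ is the maximal ideal space of $L(D)$.
\end{itemize}
\end{theorem}

The answer can depend on $L$. On the Hartogs triangle, (a) holds for
$\cA^{k,\alpha}$ with $k\ge2$ and fails for $\cA^\infty$
(Example \ref{ex:Hartogs}). For $k=0$ the hypothesis on the boundary cannot
be dropped (Example \ref{ex:wild}). In dimension one, however, no hypothesis
is needed.

\begin{theorem}\label{dimone}
If $D$ is any nonempty relatively compact open set in an open Riemann surface,
then $L(D,Y)$ is a complex manifold for each of the classes $L$ and
every complex manifold $Y$.
\end{theorem}

Let us review the earlier work. Manifolds of differentiable maps are treated
by Palais \cite{Palais}, and their complex structure, for a complex target,
by Lempert \cite{Lempert}. For strongly pseudoconvex domains, Theorem \ref{main} (i)
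with $\alpha=0$ is due to Drinovec Drnov\v sek and Forstneri\v c \cite{DDF},
and (i)--(iii) to Forstneri\v c \cite{F07}, who recently added the Zygmund
classes on the same domains \cite[Theorem 1.6]{F26}.
Poletsky \cite[Theorem 3.1]{Pol} proved that the graph of a map on a compact
set $K$ has a basis of Stein neighborhoods, provided that $K$ has one and
the map is locally a uniform limit of holomorphic maps. Although this is not
stated in \cite{Pol}, one can deduce (a) from it when $bD$ is continuous and
$\bar D$ has a basis of Stein neighborhoods. For targets which are
submanifolds of open sets in Euclidean spaces, Banach manifolds attached
to a commutative Banach algebra were constructed by Raeburn \cite{Rae} and by
Larotonda and Zalduendo \cite{LZ}. These are the precursors of the implication
(d)$\Rightarrow$(a).

The proofs in \cite{DDF,F07} use uniform estimates for the $\dibar$-equation,
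and the charts in \cite{F07} come from small Stein neighborhoods of graphs.
Both may be unavailable on a smoothly bounded pseudoconvex domain, as shown by
Sibony \cite{Sib80} and by the worm domain of Diederich and Forn\ae ss \cite{DF}.
Our substitute is that Stein neighborhoods reappear when finitely
many functions are adjoined to the given map.

\begin{theorem}\label{Stein}
Assume that $D$ and $L$ are as in Theorem \ref{criterion} and satisfy {\rm(c)},
or that they are as in Theorem \ref{dimone}. Let $h\colon X\to S$ be a
holomorphic submersion, $f\in L(D,X)$ a section of $h$, and $\Omega_0\subset X$
an open neighborhood of $f(\bar D)$. Then there are $d\in\Z_+$, a map
$a\in L(D)^d$, and a Stein open set $\Omega$ such that
\begin{equation}\label{stable}
 \{(f(z),a(z))\colon z\in\bar D\}\subset\Omega\subset\Omega_0\times\C^d .
\end{equation}
A pseudoconvex Lipschitz domain satisfies {\rm(c)} for every $L$,
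and for such a domain one can take $a\in\cA^\infty(D)^d$.
\end{theorem}

On the worm domain one cannot take $d=0$, even for the identity section of
$X=S$. The extra variables do no harm, since we keep $a$ fixed while
varying $f$.

Theorem \ref{Stein} is proved in \S4. Following Poletsky's method, we construct
a neighborhood of $f(\bar D)$ which is Stein relative to a neighborhood $W$ of
$\bar D$. Condition (c) then provides a Stein open set in $W\times\C^d$
containing a graph over $\bar D$; this is the device of Arens and Calder\'on
\cite{AC}. Pseudoconvexity enters only through a scalar division lemma,
proved in \S3. In particular, we never solve a $\dibar$-equation with estimates
in the class $L$ when $n>1$. The necessity of (c) comes from a second order
obstruction to deforming maps into a quadric.

For Stein manifolds and the Oka--Grauert principle we refer to
\cite{Hor} and \cite{Fbook}.

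\section{Complex manifolds of holomorphic maps}
An open set $D\Subset S$ has {\em continuous} (resp.\ {\em Lipschitz})
{\em boundary} if near each boundary point, in suitable holomorphic coordinates
$\zeta$ centered at that point, it is given by
\begin{equation}\label{graph}
 \operatorname{Re}\zeta_n<\psi(\zeta_1,\ldots,\zeta_{n-1},\operatorname{Im}\zeta_n)
\end{equation}
with $\psi$ continuous (resp.\ Lipschitz). A domain in $S$ is pseudoconvex if
and only if it is Stein \cite{DG}.

Let $\cF$ be one of the classes $\cC^{k,\alpha}$, $\cC^\infty$, or $L^{k,p}$
with $kp>2n$. For a compact set $C\subset S$ let $\cF(C)$ be the space of
restrictions to $C$ of functions on $S$ which are locally of class $\cF$,
with the quotient topology. On the closure of a Lipschitz domain this is the
usual space, by the extension theorems of Whitney and Stein
\cite[Ch.\ VI]{Stein}. We use the following classical facts.
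\begin{itemize}
\item[(F1)] $\cF(C)$ is a Banach algebra (Fr\'echet for $\cC^\infty$) which
contains the restrictions of smooth functions and embeds continuously in $\cC(C)$.
\item[(F2)] If the relative interiors of compact sets $C_1,\ldots,C_l\subset C$
cover $C$, then membership and convergence in $\cF(C)$ can be tested on the $C_j$.
\item[(F3)] If $\Phi$ is holomorphic on an open set $U\subset\C^m$, then
$u\mapsto\Phi\circ u$ maps $\{u\in\cF(C)^m\colon u(C)\subset U\}$
continuously to $\cF(C)$.
\end{itemize}

The corresponding space $L(D,Y)$ consists of the continuous maps
$f\colon\bar D\to Y$, holomorphic in $D$, such that $y\circ f|_C\in\cF(C)^m$
whenever $C\subset\bar D$ is compact and $y\colon U\to\C^m$ is a holomorphic
chart with $f(C)\subset U$. Its topology is generated by the sets
$\{f\colon f(C)\subset U,\ y\circ f|_C\in\cU\}$ with $\cU\subset\cF(C)^m$ open.
By (F1)--(F3), $L(D)$ is a closed subalgebra of $\cF(\bar D)$, the construction
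commutes with products of targets, and composition with a holomorphic map of
targets is continuous. If $Y'\subset Y$ is a complex submanifold, then
$L(D,Y')$ is the subspace of $L(D,Y)$ consisting of maps into $Y'$, and it is
open if $Y'$ is open. For a holomorphic submersion $h\colon X\to S$ we denote by
$L_h(D,X)\subset L(D,X)$ the subspace of sections, and by $VT(X)=\ker dh$ the
vertical tangent bundle. For $X=S\times Y$ we recover $L(D,Y)$.

A map between open sets in Fr\'echet spaces is holomorphic if it is continuous
and holomorphic on complex lines; this gives the uniqueness of a natural
structure. A {\em holomorphic family} is a continuous curve $s\mapsto f_s$,
defined on an open set in $\C$, such that $s\mapsto f_s(z)$ is holomorphic
for each $z$. By Morera's theorem, the holomorphic families in a closed subspace
of $\cF(C)^m$ are exactly the holomorphic curves in it.

\begin{proposition}\label{charts}
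Let $D\Subset S$ be open and $h\colon X\to S$ a holomorphic submersion.
Suppose that for every $f\in L_h(D,X)$ and every open $\Omega_0\supset f(\bar D)$
there are $a\in L(D)^d$ and a Stein open set $\Omega$ satisfying \eqref{stable}.
Then $L_h(D,X)$ is a complex manifold. Near $f$ it is modeled on the space of
sections of $f^*VT(X)$ of class $L$, which is a complemented subspace of some
$L(D)^M$. If $f^*VT(X)$ is topologically trivial of rank $m$, this space is
isomorphic to $L(D)^m$.
\end{proposition}

\begin{proof}
Fix $f$, choose $a$ and $\Omega$, and put $F=(f,a)$. Let
$H=h\times\mathrm{id}\colon X\times\C^d\to S\times\C^d$, and let
$e\colon\Omega\to\C^M$ be a holomorphic embedding. The spaces
$E_\xi=de_\xi(\ker dH_\xi)$ form a holomorphic subbundle
$E\subset\Omega\times\C^M$, isomorphic to the pull-back of $VT(X)$.
Since $\Omega$ is Stein, $E$ has a holomorphic complement. Thus there are linear
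projections $\Pi(\xi)$ of $\C^M$ onto $E_\xi$ which depend holomorphically on
$\xi\in\Omega$. The matrix $\Pi\circ F$ has entries in $L(D)$, so
\[
 \cE=\{v\in L(D)^M\colon(\Pi\circ F)v=v\}
\]
is a closed complemented subspace of $L(D)^M$. The map $de$ identifies it with
the space of sections of $f^*VT(X)$ of class $L$, that is, of lifts of $f$ in
$L(D,VT(X))$.

On the complex manifold
$\Sigma=\{(\xi,\eta)\in\Omega\times\Omega\colon H(\xi)=H(\eta)\}$ define
\[
 \Theta\colon\Sigma\to E,\qquad
 \Theta(\xi,\eta)=\bigl(\xi,\Pi(\xi)(e(\eta)-e(\xi))\bigr).
\]
This map takes the diagonal bijectively onto the zero section. It preserves
$\xi$, and its derivative in $\eta$ at $(\xi,\xi)$ is the isomorphism
$de_\xi\colon\ker dH_\xi\to E_\xi$. Hence it maps an open neighborhood $U\subset\Sigma$
of the compact set $(F,F)(\bar D)$ biholomorphically onto an open set
$V\subset E$. The sets
\begin{align*}
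 \cU&=\{g\in L_h(D,X)\colon(F,(g,a))(\bar D)\subset U\},\\
 \cV&=\{v\in\cE\colon(F,v)(\bar D)\subset V\}
\end{align*}
are open neighborhoods of $f$ and $0$. Define $\theta\colon\cU\to\cV$ by
$\Theta(F,(g,a))=(F,\theta(g))$. If $v\in\cV$ and
$\Theta^{-1}(F,v)=(F,\eta)$, then $H(\eta(z))=(z,a(z))$, so $\eta=(g,a)$ for
a unique $g\in\cU$. Thus $\theta$ is bijective.

Both $\theta$ and $\theta^{-1}$ are given by composition with holomorphic maps.
They are therefore continuous and preserve holomorphic families.
It follows that the transition maps between such charts are continuous and
holomorphic on lines, and that the resulting complex structure is natural.
For each $z$ the derivative of $\theta$ at $f$ is given by $de_{F(z)}$, which
yields the stated identification of the tangent space.

A continuous frame of $f^*VT(X)$ extends to a frame of $VT(X)$ on a neighborhood
$\Omega_0$ of $f(\bar D)$. For this choice of $\Omega_0$ the bundle $E$ is
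topologically trivial, hence holomorphically trivial by the Oka--Grauert
principle. Then $\cE\cong L(D)^m$.
\end{proof}

\begin{proposition}\label{necessity}
Let $D\Subset S$ be any open set, and assume that $L(D,Q_d)$ is a complex
manifold. For every $g\in L(D)^d$ without zeros on $\bar D$ there is
$b\in L(D)^d$ with $g\cdot b=1$.
\end{proposition}

\begin{proof}
The holomorphic families
\[
 \gamma_1(s)=[g:0:s:0],\qquad\gamma_2(s)=[g:0:0:s]
\]
pass through the same point $f\in L(D,Q_d)$ at $s=0$. Take a chart $\theta$
with $\theta(f)=0$. For small $s$,
$\gamma=\theta^{-1}(\theta\circ\gamma_1+\theta\circ\gamma_2)$ is a holomorphic
family with $\gamma(0)=f$. Evaluation at a point $z\in\bar D$ is holomorphic,
since the structure is natural. Hence the velocity of $\gamma(s)(z)$ at $s=0$
is the sum of the velocities of $\gamma_1(s)(z)$ and $\gamma_2(s)(z)$.

The relative interiors of the compact sets
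$C_i=\{z\in\bar D\colon2|g_i(z)|\ge\max_j|g_j(z)|\}$ cover $\bar D$.
On $C_i$, for small $s$, write $\gamma(s)=[w:v:t_1:t_2]$ with the normalization
$w_i=g_i$. The components are holomorphic functions of $s$ with values in
$\cF(C_i)$, and they are holomorphic in $z$ in the interior of $C_i\cap D$.
By the preceding paragraph,
\[
 w=g+O(s^2),\qquad v=s^2b^{(i)}+O(s^3),\qquad t_1,t_2=s+O(s^2)
\]
for some $b^{(i)}\in\cF(C_i)^d$, holomorphic in the interior of $C_i\cap D$.
The coefficient of $s^2$ in $w\cdot v=t_1t_2$ gives $g\cdot b^{(i)}=1$.
On $C_i\cap C_j$ the two normalizations differ by a factor which tends to $1$
as $s\to0$, so $b^{(i)}=b^{(j)}$ there. By (F2) these maps define the required $b$.
\end{proof}

We now deduce the first three theorems from Theorem \ref{Stein}.

\begin{proof}[Proof of Theorems \ref{criterion} and \ref{dimone}]
The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(c) are trivial.
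Proposition \ref{necessity} gives (a)$\Rightarrow$(d) and, with $g=z-q$,
(b)$\Rightarrow$(c). Theorem \ref{Stein} and Proposition \ref{charts}, applied
to $X=S\times Y$, give (c)$\Rightarrow$(a) and Theorem \ref{dimone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The direct part follows from Theorem \ref{Stein} and Proposition \ref{charts}.
For the last sentence of that part, note that $\bar D$ is a topological manifold
with boundary and so is homotopy equivalent to $D$. If $n=1$ it is homotopy
equivalent to a graph, over which every complex vector bundle is trivial.

Conversely, let $D$ be Lipschitz and let $L(D,Q_N)$ be a complex manifold.
We may assume $n\ge2$. Let $\Phi\colon\D^n\to S$ be an injective holomorphic map
of the unit polydisc which sends a Hartogs figure into $D$. For
$q\in S\setminus\bar D$ choose $b$ as in (c). Then $b\circ\Phi$ extends from the
Hartogs figure to a holomorphic map $\wt b$ on $\D^n$, and
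$(\Phi-q)\cdot\wt b=1$ there. Hence $q\notin\Phi(\D^n)$. The open set
$\Phi(\D^n)$ therefore lies in the interior of $\bar D$, which is $D$.
Thus $D$ is Hartogs pseudoconvex, and so it is Stein \cite{DG}.
\end{proof}

\begin{remark}
Whenever Theorem \ref{Stein} applies, we have shown that $L_h(D,X)$ is a complex
manifold for every holomorphic submersion $h\colon X\to S$. Moreover, the proofs of
Theorem \ref{main}, and of Theorem \ref{criterion} for continuous boundaries,
use only (F1)--(F3). They apply to every class with these properties,
for instance to the Zygmund classes of \cite{F26}.
\end{remark}

\section{A division lemma}
The next lemma shows that pseudoconvex Lipschitz domains satisfy (c).
For smoothly bounded domains in $\C^n$ it is contained in the theorem of Hakim
and Sibony \cite{HS}, which rests on Kohn's global regularity theorem \cite{Kohn}.
We give a direct proof. It uses the Koszul complex as in \cite{Hor67}, in
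Andersson's formalism \cite{And}, together with Kohn's weights $e^{-t|z|^2}$.
Local translations are used as in \cite{KR}, and a series is summed over
shrinking neighborhoods as in \cite{Duf}, although our neighborhoods need not
be pseudoconvex.

\begin{lemma}\label{division}
Let $D\Subset S$ be a pseudoconvex domain with Lipschitz boundary. If $g$ is a
holomorphic map from a neighborhood of $\bar D$ to $\C^d\setminus\{0\}$, then
there is $b\in\cA^\infty(D)^d$ with $g\cdot b=1$.
\end{lemma}

\begin{proof}
Put $K=\bar D$ and $K_\e=\{z\in S\colon\operatorname{dist}(z,K)<\e\}$, the
distance being that of $\C^N$. For a form $u$ on an open set $G\subset S$ and
$t\ge0$ let $\|u\|_{G,t}^2=\int_G|u|^2e^{-t|z|^2}dV$, using the induced metric.

{\em Step 1: Local enlargements of $D$.}
There are finitely many open sets $V_j$ covering $K$ and numbers $c\in(0,1)$,
$\e_0>0$ with the following property. For each $j$ and $0<\e\le\e_0$ there is a
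pseudoconvex open set $G_{j,\e}$, lying in a compact subset of a coordinate
chart which depends only on $j$, such that
\begin{equation}\label{sandwich}
 V_j\cap K_{c\e}\subset G_{j,\e}\subset K_\e .
\end{equation}
Indeed, at a point of $D$ take for both $V$ and $G_\e$ a small coordinate ball.
At a boundary point use coordinates in which \eqref{graph} holds on the ball
$4r\B$, where $\B$ is the unit ball of $\C^n$. Let $V=r\B$, and let $G_\e$ be
the translate of $D\cap2r\B$ by $(0,\ldots,0,c'\e)$. For a small constant $c'>0$
it lies in $K_\e$. Since $\psi$ is Lipschitz, $\operatorname{Re}\zeta_n-\psi<c'\e$
on $V\cap K_{c\e}$ if $c$ and $\e_0$ are small enough. This gives
\eqref{sandwich}, and we pass to a finite subcover.

Decreasing $\e_0$, we may assume that $g$ is holomorphic and zero-free near
$\overline{K_{\e_0}}$, and that there are $\chi_j\in\cC_0^\infty(V_j)$ with
$\sum\chi_j=1$ on $K_{\e_0}$. Below, $C$ denotes constants independent of
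$j$, $\e$, $t$ and of the forms involved.

The Levi form of $t|z|^2$ is bounded below by a fixed positive multiple of $t$ on
each $G=G_{j,\e}$. By H\"ormander's theorem \cite[Lemma 4.4.1]{Hor}, for $t\ge1$
and every $\dibar$-closed $(0,q)$-form $\omega$ on $G$ with $L^2$ coefficients,
$q\ge1$, there is a form $v$ with
\begin{equation}\label{Hormander}
 \dibar v=\omega,\qquad\|v\|_{G,t}\le Ct^{-1/2}\|\omega\|_{G,t}.
\end{equation}

{\em Step 2: The Koszul complex.}
Adjoin to the algebra of $(0,*)$-forms anticommuting generators $e_1,\ldots,e_d$
of degree one. An element has {\em type} $(r,q)$ if it has degree $r$ in the
$e_i$ and its coefficients are $(0,q)$-forms. Extend $\dibar$ as an antiderivation
with $\dibar e_i=0$, and let $\iota$ be the antiderivation which vanishes on forms
and satisfies $\iota e_i=g_i$. Then $\iota^2=0$ and $\iota\dibar=-\dibar\iota$,
so $\nabla=\iota-\dibar$ satisfies $\nabla^2=0$.

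A {\em chain} on an open set is a sum $u=u^0+\cdots+u^n$, with $u^q$ of type
$(q+1,q)$ and with $L^2$ coefficients, such that $\nabla u=1$ in the sense of
distributions. Explicitly,
\[
 \iota u^0=1,\qquad\iota u^{q+1}=\dibar u^q\quad(0\le q<n).
\]
We write $u^+=u-u^0$. A chain with $u^+=0$ is the same as a holomorphic $L^2$
solution of $g\cdot b=1$. If $\sigma=|g|^{-2}\sum\bar g_ie_i$, then
$\iota\sigma=1$ and $\iota\dibar\sigma=0$, so
$u^q=\sigma\wedge(\dibar\sigma)^q$ defines a chain on $K_{\e_0}$.

{\em Step 3: Improving a chain.}
Let $u$ be a chain on $K_\e$ and let $t\ge1$. On $G=G_{j,\e}$ set $v_j^n=0$, and
use \eqref{Hormander} to solve successively
\begin{equation}\label{descent}
 \dibar v_j^{q-1}=\iota v_j^q-u^q,\qquad q=n,n-1,\ldots,1,
\end{equation}
with $v_j^q$ of type $(q+2,q)$. The right side is $\dibar$-closed. This is
trivial for $q=n$, and for $q<n$ we have
\[
 \dibar(\iota v_j^q-u^q)=-\iota(\iota v_j^{q+1}-u^{q+1})-\iota u^{q+1}=0.
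\]
Since $g$ is bounded and $t\ge1$, the sum $v_j=\sum_qv_j^q$ satisfies
\begin{equation}\label{vj}
 \|v_j\|_{G,t}\le Ct^{-1/2}\|u^+\|_{K_\e,t}.
\end{equation}
By \eqref{descent},
\[
 b_j:=u-\nabla v_j=u^0-\iota v_j^0
\]
has type $(1,0)$. As $\nabla b_j=1$, it is a holomorphic solution of
$g\cdot b_j=1$ on $G$. By \eqref{sandwich} the forms $\chi_jv_j$ extend by zero
to $K_{c\e}$, and
\[
 u':=u-\nabla\sum_j\chi_jv_j=\sum_j\chi_jb_j+\sum_j\dibar\chi_j\wedge v_j
\]
is a chain on $K_{c\e}$. The two sums on the right are $(u')^0$ and $(u')^+$.
Therefore
\begin{equation}\label{gain}
 \|(u')^+\|_{K_{c\e},t}\le Ct^{-1/2}\|u^+\|_{K_\e,t}.
\end{equation}

{\em Step 4: Iteration.}
Let $\e_\nu=c^\nu\e_0$, and let $u_1$ be the chain of Step 2 on $K_{\e_1}$.
Given a chain $u_\nu$ on $K_{\e_\nu}$, apply Step 3 with $t=\nu$ to obtain
$v_{j,\nu}$, $b_{j,\nu}$ and $u_{\nu+1}=u_\nu'$.
Put $m_\nu=\|u_\nu^+\|_{K_{\e_\nu},\nu}$. The norms decrease as $t$ increases,
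so \eqref{gain} gives $m_{\nu+1}\le C\nu^{-1/2}m_\nu$.
If $|z|\le R$ on $K_{\e_0}$, it follows from \eqref{vj} that
\[
 \|v_{j,\nu}\|_{V_j\cap K_{\e_{\nu+1}},0}
 \le e^{\nu R^2/2}\,\frac{C^\nu m_1}{\sqrt{\nu!}} .
\]
This sequence is {\em rapidly decreasing}, by which we mean that it is
$O(\e_\nu^l)$ for every $l\in\N$. On $V_i\cap V_j\cap K_{\e_{\nu+2}}$ and
$V_j\cap K_{\e_{\nu+2}}$, respectively, we have
\begin{align*}
 b_{i,\nu}-b_{j,\nu}&=\iota(v^0_{j,\nu}-v^0_{i,\nu}),\\
 b_{j,\nu+1}-b_{j,\nu}&=\sum_i\chi_i(b_{i,\nu}-b_{j,\nu})-\iota v^0_{j,\nu+1}.
\end{align*}
The left sides are thus holomorphic maps with rapidly decreasing $L^2$ norms.
By the Cauchy estimates, each of their derivatives is rapidly decreasing, uniformly
on the intersection of $K_{\e_{\nu+2}/2}$ with any fixed compact subset of
$V_i\cap V_j$, resp.\ $V_j$.

Choose smooth functions $\eta_\nu$, equal to $1$ on $K$ and supported in
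$K_{\e_{\nu+2}/2}$, whose derivatives of order $l$ are $O(\e_\nu^{-l})$. The series
\[
 \eta_1b_{j,1}+\sum_{\nu\ge1}\eta_\nu(b_{j,\nu+1}-b_{j,\nu})
\]
converges in $\cC^\infty(V_j)$. On $K\cap V_j$ its sum is the locally uniform limit
of the $b_{j,\nu}$. These limits agree on overlaps, and they define
$b\in\cA^\infty(D)^d$ with $g\cdot b=1$.
\end{proof}

\section{Proof of Theorem \ref{Stein}}
Let $h\colon X\to S$ be a holomorphic submersion and $K\subset S$ any compact set.
A {\em product chart} over an open set $U\subset S$ is a biholomorphic map
$(h,y)\colon X_U\to U\times B$, where $X_U\subset X$ is open and $B\subset\C^m$
is a ball. A $\cC^2$ map $\phi$ into $\C^m$, defined on a neighborhood of a set
$C\subset S$, is {\em flat} on $C$ if $\dibar\phi$ and $\di\dibar\phi$ vanish at
every point of $C$.

\begin{definition}
A continuous section $f\colon K\to X$ is {\em tame} if every point of $K$ has an
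open neighborhood $U$ and a product chart $(h,y)$ over $U$ such that
$f(K\cap U)\subset X_U$ and $y\circ f$ is a uniform limit on $K\cap U$ of maps
which are flat on $K\cap U$.
\end{definition}

The following lemma and its proof are a relative version of
\cite[Theorem 3.1]{Pol}. No convexity assumption is made on $K$.

\begin{lemma}\label{tube}
Let $f\colon K\to X$ be a tame section and $\Omega_0$ an open neighborhood of $f(K)$.
There are open sets $W\supset K$ and $T$, with
$f(K)\subset T\subset\Omega_0\cap h^{-1}(W)$, and a function $\sigma>0$ on $T$,
such that $(h,\sigma)\colon T\to W\times\R$ is proper and $\sigma$ is locally the
maximum of finitely many strongly plurisubharmonic functions of class $\cC^2$.
\end{lemma}

\begin{proof}
Choose finitely many product charts $(h,y_j)\colon X_j\to U_j\times B_j$ as in
the definition, and open sets $V_j\Subset U_j$ covering $K$. For $x\in X_j$ with
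$h(x)\in K$ put
\[
 d_j(x)=|y_j(x)-y_j(f(h(x)))|.
\]
Let $Z\subset\Omega_0$ be a compact neighborhood of $f(K)$, and put
$Z_j=Z\cap h^{-1}(\bar V_j)$. If $Z$ is small enough, then $Z_j\subset X_j$ for
all $j$, and there is $C\ge1$ with
\begin{equation}\label{compare}
 d_j\le Cd_i\quad\text{on }Z_i\cap Z_j\cap h^{-1}(K)\quad\text{for all }i,j.
\end{equation}
The first assertion holds because $f(K\cap\bar V_j)\subset X_j$. If the second
failed, there would be $i,j$ and points $x_\nu$ over $K\cap\bar V_i\cap\bar V_j$,
converging to a point of $f(K)$, with $d_j(x_\nu)>\nu d_i(x_\nu)$. But
$x_\nu$ and $f(h(x_\nu))$ have the same limit in $X_i\cap X_j$, and near it
the change of charts is Lipschitz.

The function $d_j$ has no zero on the compact set $bZ\cap Z_j\cap h^{-1}(K)$.
Choose $c>0$ such that $d_j\ge c$ there for all $j$, and set $\kappa=\log(c^2/4)$.
Choose $\chi_j\in\cC_0^\infty(V_j)$ with $0\le\chi_j\le1$ and $\max_j\chi_j=1$
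on $K$. Fix $A>\log(9C^2)$, and then $A'>0$ so large that all functions
$\lambda_j=A\chi_j+A'|z|^2\ge0$ are strongly plurisubharmonic on $S$.
Finally, choose $\e>0$ such that $\lambda_j+\log(3\e^2)<\kappa$ on $K$ for all $j$.

Let $\phi_j$ be flat on $K\cap U_j$, with $|\phi_j-y_j\circ f|<\e$ there, and define
\[
 u_j=\lambda_j\circ h+\log\bigl(|y_j-\phi_j\circ h|^2+\e^2\bigr)
\]
near $Z_j\cap h^{-1}(K)$. At a point of this set, flatness implies that the Levi
form of the second term is the pull-back of the positive definite Levi form of
$\log(|\cdot|^2+\e^2)$ by the complex linear map $dy_j-\di\phi_j\circ dh$.
It is thus nonnegative, and positive on $\ker dh$. Hence the Levi form of $u_j$
is positive definite at that point.

The triangle inequality gives
\[
 \bigl|u_j-\lambda_j\circ h-\log(d_j^2+\e^2)\bigr|\le\log3
 \quad\text{on }Z_j\cap h^{-1}(K).
\]
Consequently $u_j<\kappa$ on $f(K)\cap Z_j$, and $u_j>\kappa$ on
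$bZ\cap Z_j\cap h^{-1}(K)$. Suppose that $x\in Z$ and $h(x)\in K\cap bV_j$.
Then $\chi_j(h(x))=0$, while $\chi_i(h(x))=1$ for some $i$, and \eqref{compare} gives
\[
 u_j(x)-u_i(x)\le-A+\log(9C^2)<0.
\]

These are open conditions, and $Z$ is compact. Hence there is an open set $W$,
with $K\subset W\subset\bigcup V_j$, such that for every $j$:
\begin{itemize}
\item[(i)] $u_j$ is defined and strongly plurisubharmonic near $Z_j\cap h^{-1}(W)$;
\item[(ii)] $u_j>\kappa$ on $bZ\cap Z_j\cap h^{-1}(W)$;
\item[(iii)] if $x\in Z$ and $h(x)\in W\cap bV_j$, then $u_j(x)<u_i(x)$ for
some $i$ with $h(x)\in V_i$.
\end{itemize}
On $Z\cap h^{-1}(W)$ set $u(x)=\max\{u_j(x)\colon h(x)\in V_j\}$. By (iii), near
any point $x_0$ this is the maximum of those $u_j$ for which $h(x_0)\in V_j$.
In particular, $u$ is continuous. By (ii), the set $T=\{u<\kappa\}$ lies in the
interior of $Z$, so it is open in $X$, and it contains $f(K)$.
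The function $\sigma=1/(\kappa-u)$ on $T$ has the required local form.
For compact $W'\subset W$ and $\kappa'<\kappa$ the set
$\{x\in Z\cap h^{-1}(W')\colon u(x)\le\kappa'\}$ is compact, which proves properness.
\end{proof}

\begin{lemma}\label{adjoin}
Let $\mathcal B$ be an algebra of continuous functions on $K$. Assume that for each
$q\in S\setminus K$ there is $b\in\mathcal B^N$ with $(z-q)\cdot b(z)=1$ on $K$.
For every tame section $f\colon K\to X$ and every open $\Omega_0\supset f(K)$
there are $a\in\mathcal B^d$ and a Stein open set $\Omega$ with
$(f,a)(K)\subset\Omega\subset\Omega_0\times\C^d$.
\end{lemma}

\begin{proof}
Take $W$, $T$ and $\sigma$ from Lemma \ref{tube}, and fix $R>\max_K|z|$.
For each point $q$ of the compact set $C=\{z\in S\colon|z|\le R\}\setminus W$
choose $b_q$ as in the hypothesis and a number $R_q>\max_K|b_q|$.
Finitely many balls $\{|z-q|<1/(2R_q)\}$, $q\in I$, cover $C$.
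Put $d=N|I|$ and $a=(b_q)_{q\in I}$. Let $P\subset S\times\C^d$ be the set of
points $(z,(w_q)_{q\in I})$ satisfying
\[
 |z|<R,\qquad|w_q|<R_q,\qquad|(z-q)\cdot w_q-1|<\tfrac12\qquad(q\in I).
\]
This is a finite intersection of Stein open sets, hence Stein, and it contains
the graph of $a$. On $P$ we have $|z-q|>1/(2R_q)$ for all $q\in I$, so
$P\subset W\times\C^d$.

Let $\rho\ge0$ be a smooth strongly plurisubharmonic exhaustion function on $P$.
The open set
\[
 \Omega=\{(x,w)\in T\times\C^d\colon(h(x),w)\in P\}
\]
contains $(f,a)(K)$. Since $(h,\sigma)$ is proper, $\sigma(x)+\rho(h(x),w)$ is an
exhaustion function on $\Omega$. Locally it is a maximum of finitely many strongly
plurisubharmonic functions. By Narasimhan's form \cite{Nar} of Grauert's theorem,
a complex manifold with a continuous strongly plurisubharmonic exhaustion function
is Stein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Stein}]
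Put $K=\bar D$, and write $\phi=y\circ f$ in a product chart.
Suppose first that $D$ and $L$ are as in Theorem \ref{criterion}.
If $bD$ is continuous, then in the coordinates \eqref{graph} the translates
$\phi(\zeta_1,\ldots,\zeta_{n-1},\zeta_n-\delta)$ are holomorphic near $K\cap U$,
for a small fixed ball $U$, and converge uniformly to $\phi$ on $K\cap U$ as
$\delta\downarrow0$. If instead $\cF\subset\cC^2$, then any $\cC^2$ extension of
$\phi$ is flat on $K\cap U$, because $D$ is dense in $K$. In both cases $f$ is tame,
and under (c) Lemma \ref{adjoin} applies with $\mathcal B=L(D)$.
If $D$ is a pseudoconvex Lipschitz domain, Lemma \ref{division} with $g=z-q$ shows
that it applies with $\mathcal B=\cA^\infty(D)\subset L(D)$.

Now let $n=1$ and let $D$ be arbitrary. If $\omega$ is a compactly supported
$(0,1)$-form of class $\cF$ on $S$, then $\dibar v=\omega$ has a solution on $S$
which is locally of class $\cF$. Indeed, local solutions are given by convolution
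with the locally integrable Cauchy kernel, and $H^1(S,\cO)=0$.

We first verify (d) by the classical argument (for $\cA(D)$ the result is due to
Arens \cite{Arens}). Extend a zero-free $g\in L(D)^d$ to a map of class $\cF$ on $S$,
and choose a smooth map $\tau$ with $g\cdot\tau\ne0$ on $K$.
Find $v_{ij}=-v_{ji}$ of class $\cF$ with
\[
 \dibar v_{ij}=(\tau_i\dibar\tau_j-\tau_j\dibar\tau_i)/(g\cdot\tau)^2
 \quad\text{near }K.
\]
The functions $b_i=\tau_i/(g\cdot\tau)+\sum_jv_{ij}g_j$ then satisfy
$\dibar b_i=0$ on $D$ and $g\cdot b=1$.

Next we use Vitushkin's localization. Given $z_0\in K$, extend $\phi$ to a map of
class $\cF$ near $z_0$. Take a smooth function $\chi$ with small support which
equals $1$ near $z_0$, and solve $\dibar v=\phi\,\dibar\chi$ on $S$.
Then $\chi\phi-v\in L(D)^m$, and near $z_0$ this map differs from $\phi$ by the
holomorphic map $v$. Cover $K$ by finitely many such neighborhoods and collect the
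maps $\chi\phi-v$ into a single map $a_0\in L(D)^{d_0}$. Let
$K'\subset S'=S\times\C^{d_0}$ be its graph. By construction, the section
\[
 K'\ni(z,a_0(z))\mapsto(f(z),a_0(z))
\]
of $X\times\C^{d_0}\to S'$ is locally the restriction of a holomorphic section,
so it is tame. By (d), $L(D)$ satisfies the hypothesis of Lemma \ref{adjoin} when
regarded as an algebra of functions on $K'$. That lemma, applied with the
neighborhood $\Omega_0\times\C^{d_0}$, gives a map $a_1$ of class $L$ and a Stein
open set $\Omega$ such that \eqref{stable} holds with $a=(a_0,a_1)$.
\end{proof}

\section{Examples and problems}
The first two examples show that Theorem \ref{main} needs some boundary regularity.

\begin{example}\label{ex:Sibony}
{\em There is a bounded pseudoconvex domain $D\subset\C^2$, equal to the interior
of its closure, such that none of the spaces $L(D,Q_2)$ is a complex manifold.}

Sibony \cite{Sib75} constructed a pseudoconvex domain $D\subsetneq\D^2$, equal to
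the interior of its closure, such that every bounded holomorphic function on $D$
extends holomorphically to $\D^2$. For $q\in\D^2\setminus\bar D$ the equation
$(z-q)\cdot b=1$ has no bounded holomorphic solution on $D$.
Now apply Proposition \ref{necessity}.
\end{example}

\begin{example}\label{ex:Hartogs}
{\em Let $D=\{|z_1|<|z_2|<1\}\subset\C^2$. For $k\ge2$, $\cA^{k,\alpha}(D,Y)$ is a
complex Banach manifold for every $Y$, but $\cA^\infty(D,Q_2)$ is not a complex
manifold.}

We check (c) for $\cA^{k,\alpha}$. Let $q\notin\bar D$. If $|q_2|>1$, then $z_2-q_2$
is invertible. Otherwise $|q_1|>|q_2|$, and $\ell=q_1z_2-q_2z_1$ vanishes on the cone
$\{|z_1|\le|z_2|\}$ only at $0$. Multiplying $z_1^{k+2}/\ell$ by a cut-off function
of $z/|z|$, we extend it from this cone to a function which is smooth off $0$ and
positively homogeneous of degree $k+1$. So it belongs to $\cA^{k,\alpha}(D)$.
The ideal generated by $z_1-q_1$ and $z_2-q_2$ contains $\ell$, hence $z_1^{k+2}$,
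hence the nonzero constant $q_1^{k+2}$.

On the other hand, every $b\in\cA^\infty(D)$ extends holomorphically to $\D^2$
(see \cite{Sib75}). Indeed, each term $c_{ij}z_1^iz_2^j$ of its Laurent series is
a weighted average of rotations of $b$, so all its derivatives are bounded on $D$.
This forces $c_{ij}=0$ for $j<0$. Thus (c) fails for $\cA^\infty$ at $q=(1/2,0)$.
\end{example}

One might hope that Theorem \ref{criterion} holds for all open sets and all
classes. This is false.

\begin{example}\label{ex:wild}
{\em There are a bounded open set $D\subset\C^{13}$, with infinitely many components,
and a complex manifold $Y$ such that {\rm(d)} holds for every class $L$, but
$L(D,Y)$ is not a complex manifold for $L=\cA^{0,\alpha}$ and $L=L^{1,p}_\cO$.}

Write points of $\C^{12}$ as $x=(A,w)$, where $A$ is a $2\times4$ matrix and
$w\in\C^4$. Put $\varphi(x)=[A\bar w]\in\PP^1$ wherever $A\bar w\ne0$.
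Define an affine map $j\colon\C^2\to\C^{12}$ by
\[
 A=\begin{pmatrix}0&0&\zeta_1&1\\1+i&-\zeta_1&-i\zeta_2&0\end{pmatrix},
 \qquad w=(1,\zeta_1,\zeta_2,0).
\]
On its image $A$ has rank $2$ and $A\bar w\ne0$, and
\[
 \mu(\zeta):=\varphi(j(\zeta))
 =\bigl[\zeta_1\bar\zeta_2:1-|\zeta_1|^2+i(1-|\zeta_2|^2)\bigr].
\]
Let $B$ be a bounded convex open neighborhood of $j(\bar\D^2)$ such that $A$ has
rank $2$ and $A\bar w\ne0$ on $\bar B$. Call a closed round disc in an affine complex
line {\em admissible} if it lies in $B$ and the restriction of $\varphi$ to the line
is holomorphic near the disc. Every point of $B$ is the center of such a disc.

{\em Claim. A continuous function $g$ on $B$ which is holomorphic in the interior of
each admissible disc is holomorphic on $B$.}

Let $\Gamma\subset B\times\PP^1$ be the graph of $\varphi$. Choose locally a nonzero
row vector $\ell(y)$, holomorphic in $y\in\PP^1$, which annihilates the line $y$,
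and put $\xi=\ell(y)A\ne0$. Then $(\xi,w)$ is a holomorphic submersion into $\C^8$,
and $\Gamma=\{\xi\cdot\bar w=0\}$. Thus $\Gamma$ is a generic submanifold of real
codimension two, with complex tangent spaces
$\{\bar w\cdot d\xi=\bar\xi\cdot dw=0\}$. These are spanned by the tangent spaces of
two smooth foliations of $\Gamma$, namely $\{w=\mathrm{const}\}$ and
$\{(A,y)=\mathrm{const}\}$. The leaves are complex manifolds which project
biholomorphically onto open subsets of affine subspaces on which $\varphi$ is
holomorphic. The lift of $g$ to $\Gamma$ is therefore holomorphic on all leaves,
so it is a continuous CR function.

For $\lambda\in\C\setminus\{0\}$ the Levi form of
$\operatorname{Re}(\lambda\,\xi\cdot\bar w)$ is
$\operatorname{Re}(\lambda\,d\xi\cdot\overline{dw})$. On a complex tangent space of
$\Gamma$, $d\xi$ and $dw$ range independently over two hyperplanes of $\C^4$, which
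cannot be orthogonal. Hence this form takes both signs there. On a smooth generic
submanifold whose Levi form takes both signs in every nonzero conormal direction,
every continuous CR function extends holomorphically to a neighborhood
(\cite{BCT}; see also \cite{BP}). Thus $g(x)=G(x,\varphi(x))$, with $G$ holomorphic
on a connected neighborhood of $\Gamma$.

Since $\mu(e^{it}\zeta)=\mu(\zeta)$, for all small $x\in\C^{12}$ the function
\[
 G_x(\zeta,y)=\frac1{2\pi}\int_0^{2\pi}G\bigl(j(e^{it}\zeta)+x,y\bigr)\,dt
\]
is holomorphic on a fixed connected neighborhood $O$ of the graph of $\mu$ over
$\bar\D^2$. Near $(0,\mu(0))$ it equals $G(j(0)+x,y)$, so $\di_\zeta G_x=0$ on $O$.
The map $\zeta_1\mapsto\mu(\zeta_1,1)=\zeta_1/(1-|\zeta_1|^2)$ is a homeomorphism
of $\D$ onto $\C$; let $\beta$ be its inverse. As $G_x$ is locally independent of
$\zeta$, the function $y\mapsto G_x((\beta(y),1),y)$ is entire. It is bounded, hence
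constant. Therefore $\di_yG_x=0$ on a nonempty open subset of $O$, and so on $O$.
It follows that $\di_yG=0$ near $(j(0),\mu(0))$, and hence everywhere.
This proves the claim.

Choose a sequence of admissible discs $\delta_\nu$ such that every admissible disc is
the limit of a subsequence. Let $D_\nu\subset\C^{13}$ be the open
$\e_\nu$-neighborhood of $\delta_\nu\times\{1/\nu\}$, and let
$\pi_\nu\colon\C^{13}\to\C^{12}$ be the orthogonal projection onto the line containing
$\delta_\nu$. Take the $\e_\nu>0$ so small that the closed discs in $\C$ with centers
$1/\nu$ and radii $2\e_\nu$ are pairwise disjoint, $\pi_\nu(\bar D_\nu)\subset B$, and
$\varphi\circ\pi_\nu$ is holomorphic on $D_\nu$. Put $D=\bigcup D_\nu$.
Identifying $\bar B$ with $\bar B\times\{0\}$, we have
\[
 \bar D=\bar B\cup\bigcup_\nu\bar D_\nu ,
\]
and each $\bar D_\nu$ is convex, and open and closed in $\bar D$. By uniform
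continuity and the claim, every function in $\cA(D)$ is holomorphic on $B$.

To prove (d), let $g\in L(D)^d$ be zero-free. For a bounded convex domain $B'$ the
polynomials are dense in $\cA(B')$, and the maximal ideal space is $\overline{B'}$.
Hence there is a polynomial map $b$ with $|g\cdot b-1|<1/2$ on $\bar B$. This
inequality also holds on all but finitely many $\bar D_\nu$. On each remaining
$\bar D_\nu$ replace $b$ by a polynomial map which satisfies it there.
Then $b/(g\cdot b)\in L(D)^d$ is the required solution.

Define $\pi\colon\bar D\to\bar B$ to be $\pi_\nu$ on $\bar D_\nu$ and the identity on
$\bar B$. It is Lipschitz: on $\bar D_\nu$ it is $1$-Lipschitz and differs from the
coordinate projection by at most $\e_\nu$, while $\bar D_\nu$ has distance at least
$\e_\nu$ from the rest of $\bar D$. Hence $f=\varphi\circ\pi\in L(D,\PP^1)$ for
$L=\cA^{0,\alpha}$ and $L=L^{1,p}_\cO$. Let
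\[
 Y=\{(y,M,t_1,t_2)\in\PP^1\times\C^{2\times2}\times\C^2\colon
 \operatorname{im}M\subset y,\ \operatorname{tr}M=t_1t_2\}.
\]
This is a manifold, since the trace is a nonzero linear form on each space
$\operatorname{Hom}(\C^2,y)$. Suppose that $L(D,Y)$ is a complex manifold.
Add the holomorphic families $(f,0,s,0)$ and $(f,0,0,s)$ in a chart, as in the proof
of Proposition \ref{necessity}. We obtain a holomorphic family through $(f,0,0,0)$
with $t_1,t_2=s+O(s^2)$ and $M=s^2M_2+O(s^3)$, where $M_2$ has entries in $L(D)$.
Then $\operatorname{tr}M_2=1$ and $\operatorname{im}M_2(z)=f(z)$ on $\bar D$.
Since $M_2$ is holomorphic on $B$, so is $\varphi$. This is a contradiction, because
$\mu$ is not holomorphic.
\end{example}

Among the H\"older classes on arbitrary open sets, this leaves one case which we
have not decided.

\begin{problem}
Does Theorem \ref{criterion} hold for $L=\cA^{1,\alpha}$ without any assumption
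on the boundary of $D$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{And} M.\ Andersson, Residue currents and ideals of holomorphic functions,
Bull.\ Sci.\ Math.\ 128 (2004), 481--512.

\bibitem{Arens} R.\ Arens, The maximal ideals of certain function algebras,
Pacific J.\ Math.\ 8 (1958), 641--648.

\bibitem{AC} R.\ Arens and A.\ P.\ Calder\'on, Analytic functions of several Banach
algebra elements, Ann.\ of Math.\ 62 (1955), 204--216.

\bibitem{BCT} M.\ S.\ Baouendi, C.\ H.\ Chang and F.\ Treves, Microlocal
hypo-analyticity and extension of CR functions, J.\ Differential Geom.\ 18 (1983),
331--391.

\bibitem{BP} A.\ Boggess and J.\ C.\ Polking, Holomorphic extension of CR functions,
Duke Math.\ J.\ 49 (1982), 757--784.

\bibitem{DF} K.\ Diederich and J.\ E.\ Forn\ae ss, Pseudoconvex domains: an example
with nontrivial Nebenh\"ulle, Math.\ Ann.\ 225 (1977), 275--292.

\bibitem{DG} F.\ Docquier and H.\ Grauert, Levisches Problem und Rungescher Satz f\"ur
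Teilgebiete Steinscher Mannigfaltigkeiten, Math.\ Ann.\ 140 (1960), 94--123.

\bibitem{DDF} B.\ Drinovec Drnov\v sek and F.\ Forstneri\v c, Approximation of
holomorphic mappings on strongly pseudoconvex domains, Forum Math.\ 20 (2008),
817--840.

\bibitem{Duf} A.\ Dufresnoy, Sur l'op\'erateur $d''$ et les fonctions
diff\'erentiables au sens de Whitney, Ann.\ Inst.\ Fourier 29 (1979), 229--238.

\bibitem{F07} F.\ Forstneri\v c, Manifolds of holomorphic mappings from strongly
pseudoconvex domains, Asian J.\ Math.\ 11 (2007), 113--126.

\bibitem{Fbook} F.\ Forstneri\v c, {\em Stein manifolds and holomorphic mappings},
2nd ed., Springer, 2017.

\bibitem{F26} F.\ Forstneri\v c, The Oka principle for holomorphic fibre bundles of
H\"older--Zygmund classes on strongly pseudoconvex domains, arXiv:2602.12598 (2026).

\bibitem{HS} M.\ Hakim and N.\ Sibony, Spectre de $A(\bar\Omega)$ pour des domaines
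born\'es faiblement pseudoconvexes r\'eguliers, J.\ Funct.\ Anal.\ 37 (1980), 127--135.

\bibitem{Hor67} L.\ H\"ormander, Generators for some rings of analytic functions,
Bull.\ Amer.\ Math.\ Soc.\ 73 (1967), 943--949.

\bibitem{Hor} L.\ H\"ormander, {\em An introduction to complex analysis in several
variables}, 3rd ed., North-Holland, 1990.

\bibitem{KR} N.\ Kerzman and J.-P.\ Rosay, Fonctions plurisousharmoniques
d'exhaustion born\'ees et domaines taut, Math.\ Ann.\ 257 (1981), 171--184.

\bibitem{Kohn} J.\ J.\ Kohn, Global regularity for $\dibar$ on weakly pseudo-convex
manifolds, Trans.\ Amer.\ Math.\ Soc.\ 181 (1973), 273--292.

\bibitem{LZ} A.\ Larotonda and I.\ Zalduendo, Spectral sets as Banach manifolds,
Pacific J.\ Math.\ 120 (1985), 401--416.

\bibitem{Lempert} L.\ Lempert, Holomorphic functions on (generalised) loop spaces,
Math.\ Proc.\ R.\ Ir.\ Acad.\ 104A (2004), 35--46.

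\bibitem{Nar} R.\ Narasimhan, The Levi problem for complex spaces II,
Math.\ Ann.\ 146 (1962), 195--216.

\bibitem{Palais} R.\ S.\ Palais, {\em Foundations of global non-linear analysis},
Benjamin, 1968.

\bibitem{Pol} E.\ A.\ Poletsky, Stein neighborhoods of graphs of holomorphic
mappings, J.\ Reine Angew.\ Math.\ 684 (2013), 187--198; arXiv:1107.5034.

\bibitem{Rae} I.\ Raeburn, The relationship between a commutative Banach algebra and
its maximal ideal space, J.\ Funct.\ Anal.\ 25 (1977), 366--390.

\bibitem{Sib75} N.\ Sibony, Prolongement des fonctions holomorphes born\'ees et
m\'etrique de Carath\'eodory, Invent.\ Math.\ 29 (1975), 205--230.

\bibitem{Sib80} N.\ Sibony, Un exemple de domaine pseudoconvexe r\'egulier o\`u
l'\'equation $\dibar u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee,
Invent.\ Math.\ 62 (1980), 235--242.

\bibitem{Stein} E.\ M.\ Stein, {\em Singular integrals and differentiability
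properties of functions}, Princeton University Press, 1970.

\end{thebibliography}
\end{document}
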